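\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}
\title{Finiteness of the atomic matter-wave bandgap structure inside a three-dimensional atom wave guide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bandgap structure of multi-level atoms inside a harmonic atom wave guide with a spatially periodic guiding field is treated without the Born-Oppenheimer and single-mode approximations. It is proved that the number of complete band gaps is always finite, {\it i.e.}, that the guide has the {\it Bethe-Sommerfeld property}. The period, the two trap frequencies, the detunings and the field strength are arbitrary. The field need only be bounded and integrable across the guide. Every large energy $\lambda$ is shown to lie in at least $c\lambda^{1/2}$ bands, where the exponent is optimal, and in at least $c\lambda$ bands if the trap frequencies are commensurate. Spiral shaped guides, quantized fields and the control of three-level atoms by an external light are also discussed.
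\\ \\
\textbf{PACS.} 03.75.Be Atom and neutron optics - 37.10.Jk Atoms in optical lattices - 02.30.Tb Operator theory
\end{abstract}
\maketitle

\section{Introduction}

Over the past three decades, atom guides and optical lattices have become standard tools of atom optics. Together they form a medium in which matter waves of certain energies cannot propagate. The bands of a two-level atom in a standing wave were calculated by Wilkens {\it et al.}~\cite{Wilkens}. Shen and Zhuang~\cite{SZ} studied atoms in curved guides and in classical and quantized guiding fields, and proposed an {\it atomic matter-wave bandgap structure} that can be controlled by a second light field. Their treatment factors out the transverse motion, uses the Born-Oppenheimer approximation, and leaves the gaps undetermined. Later, Damon {\it et al.} analyzed band gaps as barriers for matter waves~\cite{Damon}, and \L\k{a}cki {\it et al.} included the nonadiabatic couplings of three-level atoms in one dimension~\cite{Lacki}. Mu\~{n}oz Mateo {\it et al.} showed, for a separable lattice, how transversely excited bands cover the one-dimensional gaps~\cite{Mateo}.

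A basic question is how many gaps survive when all the modes are kept and are coupled by the field. A one-dimensional periodic potential generically opens infinitely many gaps~\cite{Simon}. A smooth potential that is periodic in all directions of a space of two or more dimensions opens finitely many. This is the Bethe-Sommerfeld conjecture, proved in this generality by Parnovski~\cite{Parnovski}. A wave guide lies between the two cases. For a planar parabolic channel, Exner, Joye and Kova\v{r}\'{\i}k proved that strong confinement can keep any finite number of gaps open~\cite{EJK}, but gave no upper bound. For a planar strip with hard walls, Beeken proved finiteness when the ratio of the half-period to the width is below $1/16$~\cite{Beeken}, and Borisov raised this limit to about $0.10121$~\cite{Borisov}. Finiteness is not automatic: it can fail in elastic wave guides~\cite{NT} and, as Ammari {\it et al.} found recently, in planar periodic media~\cite{Ammari}. We know of no earlier finiteness theorem for a harmonic guide with coupled modes.

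In this paper we prove such a theorem for the three-dimensional guide, with no restriction on the period or the coupling strength and with no smoothness assumption. We first formulate the model. Following the idea of Dahlberg and Trubowitz~\cite{DT}, which also underlies Refs.~\cite{Beeken,Borisov}, we then study the Fourier coefficients of the number of Bloch states below a given energy. The usual way of including the field in that method fails here by a factor of the order of the energy. We replace it by an argument that separates the forward and backward waves. Finally, we discuss the optimality of the result and the effect of a controlling light.

\section{Multi-level atomic matter waves inside a periodic atom wave guide}

We choose units in which $\hbar=1$, the atomic mass is $1/2$ and the period is $2\pi$. Let $x=(x_1,x_2)$ be the transverse coordinates and $z$ the longitudinal one. The Hamiltonian of an atom with $M\geq1$ internal levels is
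\begin{equation}
H=-\partial_z^2-\Delta_x+\tfrac14\left(\omega_1^2x_1^2+\omega_2^2x_2^2\right)+D+V(x,z). \label{H}
\end{equation}
Here $\omega_1,\omega_2>0$, and $D={\rm diag}(d_1,\dots,d_M)$ contains the real detunings. The zero of energy is fixed by $\sum_jd_j=0$. The guiding field $V$ is a measurable Hermitian $M\times M$ matrix, $2\pi$-periodic in $z$, such that
\begin{equation}
\sup\|V\|<\infty,\qquad \int_{\mathcal C}\|V\|\,\dd x\,\dd z<\infty,\qquad {\mathcal C}=\mathbb R^2\times(0,2\pi). \label{V}
\end{equation}

For standing waves with a Gaussian transverse profile, this covers the stationary atom-light systems of Ref.~\cite{SZ}. A two-level atom has $D=\Delta\sigma_3/2$ and an off-diagonal dipole coupling. A quantized mode gives the same form in each invariant subspace $\{|{\rm e},m\rangle,|{\rm g},m+1\rangle\}$, with the coupling multiplied by $\sqrt{m+1}$. A three-level atom in two fields of common period has $M=3$. Moreover, $V$ can change the trap into any bounded periodic potential inside a cylinder of any radius. Spiral shaped guides are thus included, provided that the far field is the harmonic one.

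Let $H(\tau)$ be the operator (\ref{H}) on $\mathcal C$ with the Bloch condition $\Psi(x,z+2\pi)=\ee(\tau)\Psi(x,z)$, where $\ee(y)=\exp(2\pi iy)$. Its eigenvalues ${\mathcal E}_1(\tau)\leq{\mathcal E}_2(\tau)\leq\cdots$ are continuous in $\tau$ and tend to infinity uniformly. Their ranges are the bands, whose union is the spectrum of $H$~\cite{RS}. A complete gap is a bounded component of the complement of the spectrum. We write ${\mathcal N}(\lambda)$ for the number of bands containing the energy $\lambda$, and put
\[
R=\sqrt\lambda,\qquad \gamma=\omega_2/\omega_1 .
\]

{\bf Theorem.} {\it Under the conditions (\ref{V}) there are $\lambda_0$ and $c>0$ such that, for all $\lambda\geq\lambda_0$,}
\begin{equation}
{\mathcal N}(\lambda)\geq c\lambda^{1/2}\quad(\gamma\ \mbox{\it irrational}),\qquad
{\mathcal N}(\lambda)\geq c\lambda\quad(\gamma\ \mbox{\it rational}). \label{main}
\end{equation}
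{\it The constant $c$ does not depend on $V$. In particular, the spectrum contains $[\lambda_0,\infty)$ and there are finitely many complete gaps.}

Let $N(\lambda,\tau)$ be the number of eigenvalues of $H(\tau)$ strictly below $\lambda$, and let
\begin{equation}
a_r=\int_0^1N(\lambda,\tau)\,\ee(-r\tau)\,\dd\tau .
\end{equation}
If $N(\lambda,\tau_1)<i\leq N(\lambda,\tau_2)$, the $i$th band contains $\lambda$ by continuity. Hence, for $r\geq1$,
\begin{equation}
{\mathcal N}(\lambda)\geq\max_\tau N-\min_\tau N\geq|a_r|. \label{overlap}
\end{equation}
The corresponding quantities for $V=0$ are denoted by $H_0(\tau)$, $N_0$ and $a_r^0$. We bound $a_r^0$ from below in Sec.~III, and $a_r-a_r^0$ from above in Sec.~IV. All asymptotic statements refer to $\lambda\to\infty$ with $r$ fixed. Constants never depend on $\lambda$ or $\tau$.

\section{Bloch states in the absence of a guiding field}

In this section we show that there are $r_0$ and $c>0$ such that, for all large $\lambda$,
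\begin{equation}
\max_{1\leq r\leq r_0}|a_r^0|\geq
\begin{cases} cR, & \gamma\ \mbox{irrational},\\ cR^2, & \gamma\ \mbox{rational}.\end{cases} \label{free}
\end{equation}

\subsection{Expansion of the Fourier coefficients}

The transverse oscillator has modes $\varphi_n(x)$ with energies $E_n=\omega_1(n_1+\frac12)+\omega_2(n_2+\frac12)$. The eigenvalues of $H_0(\tau)$ are $E_n+d_j+k^2$ with $k\in\mathbb Z+\tau$. Combining the sum over $k$ with the integral over $\tau$ gives
\begin{equation}
a_r^0=\sum_{j=1}^M(g*\mu)(\lambda-d_j),\qquad g(E)=\frac{\sin(2\pi r\sqrt{E_+})}{\pi r},\qquad \mu=\sum_n\delta_{E_n},
\end{equation}
where $E_+=\max(E,0)$. With $\hat f(t)=\int f(E)e^{-itE}\dd E$ and ${\rm Im}\,t<0$, one has
\begin{equation}
\hat\mu(t)=\frac{-1}{4\sin(\omega_1t/2)\sin(\omega_2t/2)},\qquad
\hat g(t)=\sqrt\pi\,(it)^{-3/2}e^{i\pi^2r^2/t}. \label{FT}
\end{equation}
Choose a Schwartz function $\rho$ whose transform equals $1$ near $t=0$ and is supported in $|t|<\pi/\max\omega_i$. We split $g=g*\rho+g_1$.

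On the support of $\hat\rho$, the function $\hat\mu$ differs from $-1/(\omega_1\omega_2t^2)$ by an analytic function. Thus $\rho*\mu-E_+/(\omega_1\omega_2)$ is integrable. Since $g$ is bounded, $g*\rho*\mu=G/(\omega_1\omega_2)+O(1)$, where $G=g*E_+$. Integrating $G''=g$, we find
\begin{equation}
G(\lambda)=-\frac{u_r}{\pi^3}+\frac{3\sin2\pi rR}{4\pi^5r^5},\qquad
u_r=\frac{R^2\sin2\pi rR}{r^3}+\frac{3R\cos2\pi rR}{2\pi r^4}. \label{G}
\end{equation}
Also $\sum_jG(\lambda-d_j)=MG(\lambda)+O(1)$, because $G''$ is bounded and $\sum_jd_j=0$.

The function $g_1$ is continuous and decays faster than any power. Indeed, $g^{(m)}(E)=O(E^{-m/2})$ for large $E$, and all moments of $\rho$ of positive order vanish. In $(g_1*\mu)(\lambda-d_j)$ we may therefore replace the range $n_1,n_2\geq0$ by $n_1\in\mathbb Z$, $0\leq n_2<n_*=\lfloor\lambda/\omega_2\rfloor$, with an error $O(1)$. Poisson summation in $n_1$, with $\hat g_1=(1-\hat\rho)\hat g$, then yields
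\begin{equation}
a_r^0=-\frac{M}{\pi^3\omega_1\omega_2}\,u_r+\Phi_r+O(1),\qquad
\Phi_r=\sum_{l\neq0}b_l\,\ee(\theta r^2/l). \label{expansion}
\end{equation}
Here $\theta=\omega_1/4$ and $b_l=c_lS_l$, with
\begin{equation}
c_l=\frac{\sqrt\pi}{\omega_1}\left(\frac{2\pi il}{\omega_1}\right)^{-3/2},\qquad
S_l=\sum_{j=1}^M\sum_{n=0}^{n_*-1}\ee\big(l(y_j-\gamma n)\big),\qquad
y_j=\frac{\lambda-d_j}{\omega_1}-\frac{1+\gamma}{2}.
\end{equation}
Note that $b_{-l}=b_l^*$.

The leading term of $u_r$ vanishes for every $r$ when $2R$ is an integer. A similar degeneracy is known for lattice points in dimensions $1$ modulo $4$~\cite{PS}. We therefore measure sizes by $X=R^2|\sin2\pi R|+R$, for which
\begin{equation}
|u_r|\leq X/r^2,\qquad \max(|u_1|,|u_2|)\geq cX. \label{ur}
\end{equation}
The second inequality follows from $R^2|\sin2\pi R|\leq|u_1|+R$ and the identity
\[
u_1\cos2\pi R-4u_2=\frac{3R}{8\pi}\left(1+2\cos^22\pi R\right).
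\]
It remains to exclude a cancellation between the two terms in Eq.~(\ref{expansion}).

\subsection{Incommensurate trap frequencies}

Let $\gamma$ be irrational and suppose that (\ref{free}) fails. Then there is a sequence $\lambda\to\infty$ along which $a_r^0=o(R)$ for every $r\geq1$. We work along this sequence. Define
\[
p_s=\sum_{l\neq0}b_l\,l^{-s},\qquad \sigma_s=\sum_{l\neq0}|b_l|\,|l|^{-s}.
\]
For each integer $s\geq1$, Taylor's formula and Eq.~(\ref{expansion}) give
\begin{equation}
\frac{M}{\pi^3\omega_1\omega_2}\,u_r=\sum_{j=0}^{s-1}\frac{(2\pi i\theta r^2)^j}{j!}\,p_j+O(\sigma_s)+o(R). \label{Taylor}
\end{equation}
We claim that, for every $s\geq1$,
\begin{equation}
X=O(\sigma_s),\qquad p_{s-1}=O(\sigma_s). \label{moments}
\end{equation}
Suppose that $\sigma_s=o(X)$ on a subsequence. We may assume that $u_r/X$ converges for each $r$. By Eq.~(\ref{Taylor}) the limit is a polynomial in $r^2$. By Eq.~(\ref{ur}) it is not identically zero and tends to zero as $r\to\infty$, which is impossible. This proves the first bound. The second follows by solving the Vandermonde system (\ref{Taylor}) with $r=1,\dots,s$.

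Put $Q=R^{1/2}$. By Dirichlet's theorem there are coprime integers $q,q'$ with $1\leq q\leq Q$ and $0<\eta=|q\gamma-q'|\leq1/Q$. Since $\gamma$ is irrational, $q\to\infty$. If $|l|\leq Q/2$ and $q\nmid l$, the distance from $l\gamma$ to the integers is at least $1/(2q)$, so that $|S_l|\leq Mq=O(R^{1/2})$. For $s\geq2$, the terms with $|l|>Q/2$ contribute $O(R^2Q^{-5/2})=o(R)$ to $\sigma_s$. Set $\beta_m=b_{qm}$ for $0<|qm|\leq Q/2$, and $\beta_m=0$ otherwise. For $s\geq2$ we then have
\begin{equation}
p_s=q^{-s}\sum_{m\neq0}\beta_mm^{-s}+o(R),\qquad
\sigma_s=q^{-s}\sum_{m\neq0}|\beta_m||m|^{-s}+o(R). \label{reduced}
\end{equation}

Next we show that the first $2M$ coefficients control all the others:
\begin{equation}
|\beta_m|\leq C\beta\,|m|^{2M},\qquad \beta=\max_{1\leq m\leq2M}|\beta_m|. \label{growth}
\end{equation}
This uses a standard estimate for power sums. Summing the geometric series shows that $Z_m=[1-\ee(-mq\gamma)]S_{qm}$ is a sum of $2M$ terms $\pm\zeta_i^m$ with $|\zeta_i|=1$. By Newton's interpolation formula, the remainder of $\zeta^{m-1}$ on division by $\prod_i(\zeta-\zeta_i)$ has coefficients $O(m^{2M-1})$. Hence $|Z_m|\leq Cm^{2M-1}\max_{1\leq m'\leq2M}|Z_{m'}|$ for $m\geq1$. For $1\leq m\leq Q/(2q)$, the factor $|1-\ee(-mq\gamma)|$ lies between $4m\eta$ and $2\pi m\eta$. This gives (\ref{growth}).

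Now let $s\geq2M+2$. Equations (\ref{reduced}) and (\ref{growth}) give $\sigma_s\leq C\beta q^{-s}+o(R)$. Since $R\leq X=O(\sigma_s)$, both $R$ and $\sigma_s$ are $O(\beta q^{-s})$. By Eq.~(\ref{moments}), $p_s=O(\beta q^{-s-1})$. It follows that
\begin{equation}
\sum_{m\neq0}(\beta_m/\beta)\,m^{-s}=O(1/q)+o(1)\longrightarrow0 .
\end{equation}
On a subsequence, each $\beta_m/\beta$ converges to a limit $\alpha_m$, and these limits are not all zero. By dominated convergence, $\sum_m\alpha_mm^{-s}=0$ for every $s\geq2M+2$. Let $m_0$ be the least positive integer with $\alpha_{m_0}\neq0$. Multiplying by $m_0^s$ and letting $s\to\infty$ through even and through odd values gives $\alpha_{m_0}\pm\alpha_{-m_0}=0$. This contradiction proves the first line of (\ref{free}).

\subsection{Commensurate trap frequencies}

Let $\gamma=q'/q$ in lowest terms and suppose that (\ref{free}) fails. Then $a_r^0=o(R^2)$ for every $r\geq1$ along a sequence, on which we may assume that $qy_j\to y_j'$ modulo $1$. Now $S_l=n_*\sum_j\ee(ly_j)$ if $q\mid l$, and $|S_l|\leq Mq$ otherwise. Dividing Eq.~(\ref{expansion}) by $n_*$ and taking the limit gives
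\begin{equation}
f(r):=\sum_{m\neq0}\beta_m\,\ee(\vartheta r^2/m)=O(r^{-2})\qquad(r\to\infty), \label{f}
\end{equation}
where now $\vartheta=\theta/q$ and $\beta_m=c_{qm}\sum_j\ee(my_j')=O(|m|^{-3/2})$. For every positive integer $P$, Dirichlet's theorem provides $n_0$ with $1\leq n_0\leq6^M$ such that all the numbers $Pn_0y_j'$ are within $1/6$ of integers. For this $n_0$,
\begin{equation}
|\beta_{Pn_0}|\geq cP^{-3/2}, \label{large}
\end{equation}
with $c$ independent of $P$.

If $\vartheta$ is irrational, Weyl's equidistribution theorem shows that the mean of $f(r)\ee(-\vartheta r^2/m)$ over $r$ is $\beta_m$. By Eq.~(\ref{f}) this mean is zero for every $m$, contrary to (\ref{large}).

If $\vartheta=k/k'$ is rational, $f$ is a uniform limit of periodic sequences. Since it tends to zero, it vanishes identically. Take a large prime $P$, and let $W$ be the largest divisor of $(P^6)!$ that is prime to $P$. We evaluate $f$ at $r=k'Ws$ for $s=1,\dots,P$. The terms with $|m|>P^6$ or $P^2\mid m$ add up to $O(P^{-3})$. The remaining terms with $P\nmid m$ do not depend on $s$. Subtracting the value at $s=P$, we obtain
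\begin{equation}
\sum_{|n|\leq P^5,\ P\nmid n}\beta_{Pn}\left[\ee(h_ns^2/P)-1\right]=O(P^{-3}),\qquad h_n=kk'W^2/n .
\end{equation}
The integers $h_n$ are prime to $P$, and $h_n\equiv h_{n'}$ modulo $P$ exactly when $n\equiv n'$. Multiply by $\ee(-h_{n_0}s^2/P)$ and average over $s$. The average of $\ee(hs^2/P)$ has modulus $P^{-1/2}$ when $P\nmid h$. Therefore
\[
|\beta_{Pn_0}|\leq\sum_{n\equiv n_0,\ n\neq n_0}|\beta_{Pn}|+2P^{-1/2}\sum_{n\neq0}|\beta_{Pn}|+O(P^{-3})=O(P^{-2}).
\]
This contradicts (\ref{large}) and completes the proof of (\ref{free}).

\section{Bloch states in the presence of a guiding field}

The mean of $N_0$ is of order $R^5$. The usual comparison of $N(\lambda,\tau)$ with $N_0(\lambda\pm\sup\|V\|,\tau)$ thus has an error of order $R^3$, far above the bounds (\ref{free}). In this section we prove that, for each $r\geq1$,
\begin{equation}
a_r-a_r^0=\begin{cases} o(R), & \gamma\ \mbox{irrational},\\ O(R), & \gamma\ \mbox{rational}.\end{cases} \label{stable}
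\end{equation}

\subsection{Local density of the transverse modes}

Let ${\mathcal D}_x(E)=\sum_{E_n\leq E}|\varphi_n(x)|^2$. We need the two estimates
\begin{equation}
\sup_{x,E}\left[{\mathcal D}_x(E+1)-{\mathcal D}_x(E)\right]<\infty,\qquad
\sup_E\left|{\mathcal D}_x(E)-\frac{E_+}{4\pi}\right|<\infty\quad\mbox{for each }x. \label{local}
\end{equation}
They follow from the usual smoothing argument. For $|t|\leq t_0=1/\max\omega_i$, Mehler's formula reads
\begin{equation}
\sum_n|\varphi_n(x)|^2e^{-itE_n}=\frac{\Omega(t)e^{-i\psi(t)}}{4\pi i(t-i0)},\qquad
\Omega=\prod_i\left(\frac{\omega_it}{\sin\omega_it}\right)^{1/2},\qquad
\psi=\sum_i\frac{\omega_ix_i^2}{2}\tan\frac{\omega_it}{2}. \label{Mehler}
\end{equation}
Take an even Schwartz function $\rho_0\geq0$ of integral one, positive on $[-1,1]$, with $\hat\rho_0$ supported in $[-t_0,t_0]$. Then
\begin{equation}
\sum_n|\varphi_n(x)|^2\rho_0(E-E_n)=\frac1{8\pi}+\frac1{4\pi^2}\int_0^{t_0}\hat\rho_0\,\Omega\,\sin(tE-\psi)\,\frac{\dd t}{t}. \label{smooth}
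\end{equation}
Up to a uniformly bounded error, we may replace $\hat\rho_0\Omega$ by $1$. Split the integral at $t_1=\min(t_0,|x|^{-2/3})$. Below $t_1$ the phase is linear up to $O(|x|^2t^3)$, so this part is uniformly bounded. Above $t_1$ we have $\psi'''\geq c|x|^2$, and van der Corput's third-derivative estimate~\cite{Stein} bounds that part, if it is nonempty, by $C|x|^{-2/3}/t_1=C$. This proves the first estimate.

For fixed $x$, the function $(\Omega e^{-i\psi}-1)/t$ is smooth. Hence (\ref{smooth}) equals $(4\pi)^{-1}\int_{-\infty}^E\rho_0$ plus a Schwartz function. Integration shows that $\rho_0*{\mathcal D}_x-E_+/4\pi$ is bounded. By the first estimate, so is $\rho_0*{\mathcal D}_x-{\mathcal D}_x$. This proves the second.

We label the channels by $\nu=(n,j)$, with $\chi_\nu=\varphi_n|j\rangle$ and $E_\nu=E_n+d_j$, and define
\[
v_\nu=\int_{\mathcal C}\chi_\nu^\dagger V\chi_\nu,\qquad w_\nu=\int_{\mathcal C}\chi_\nu^\dagger|V|\chi_\nu .
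\]
Equations (\ref{V}) and (\ref{local}) imply, uniformly in $E$,
\begin{equation}
\sum_{E<E_\nu\leq E+1}w_\nu\leq C. \label{window}
\end{equation}

Put $K=R^{1/10}$. A channel is called {\it fast} if $\lambda-E_\nu\geq K^2$, {\it slow} if $|\lambda-E_\nu|<K^2$, and {\it closed} otherwise. For a fast channel let $\kappa_\nu=\sqrt{\lambda-E_\nu}$. Then
\begin{equation}
\sup_x\sum_{\rm fast}\frac{|\varphi_n(x)|^2}{\kappa_\nu}=O(R),\qquad
\sum_{\rm fast}\frac{v_\nu\cos2\pi r\kappa_\nu}{\kappa_\nu}=o(R)\quad(r\geq1). \label{fast}
\end{equation}
The first bound follows from (\ref{local}) by summing over unit energy intervals. For the second, fix $x$ and $j$, and regard $\kappa^{-1}\cos2\pi r\kappa$ as a function of $E=\lambda-d_j-\kappa^2$ on $[0,\lambda-d_j-K^2]$. Its integral is $O(1)$ and its total variation is $O(\log R)$. By (\ref{local}), its integral against $\dd{\mathcal D}_x$ is $O(\log R)$. We multiply by $V_{jj}(x,z)/R$, integrate over $\mathcal C$, and apply dominated convergence using the first bound.

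\subsection{Birman-Schwinger representation}

We use the index form of the Birman-Schwinger principle (see Ref.~\cite{Pushnitski}), which we derive in the form needed. Let $V_\pm$ be the positive and negative parts of $V$. On the doubled space $L^2({\mathcal C};\mathbb C^{2M})$ put $J={\rm diag}(1,-1)$, and let $Y\Psi=(V_+^{1/2}\Psi,V_-^{1/2}\Psi)$. Then $Y^\dagger JY=V$ and $Y^\dagger Y=|V|$.

Let $n_\pm$ count positive and negative eigenvalues. For a Hermitian operator $A$ of finite rank and for $|t|<1$, define
\begin{equation}
\iota_t(A)=n_+(J+t+A)-n_+(J+t).
\end{equation}
The right side is computed on any finite-dimensional $J$-invariant subspace containing the range of $A$, and does not depend on that subspace. Let $n(\epsilon;A)$ be the number of eigenvalues of $A$ of modulus greater than $\epsilon$. For $0<\epsilon<1$, the min-max principle gives
\begin{equation}
\iota_{-\epsilon}(A)-n(\epsilon;A'-A)\leq\iota_0(A')\leq\iota_\epsilon(A)+n(\epsilon;A'-A). \label{minmax}
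\end{equation}

Omit the finitely many $\tau$ for which $\lambda$ is an eigenvalue of $H_0(\tau)$, and set
\[
T=Y[H_0(\tau)-\lambda]^{-1}Y^\dagger .
\]
Let $T_L$ be the same expression with $H_0(\tau)$ restricted to its eigenvalues below $L$. Then $T_L\to T$ in norm as $L\to\infty$. With this restriction, we count the negative eigenvalues of
\[
\begin{pmatrix}H_0(\tau)-\lambda&Y^\dagger\\ Y&-J\end{pmatrix}
\]
by means of each of its two Schur complements. The result is $N_L+n_+(J)=N_0+n_+(J+T_L)$, where $N_L$ counts the Rayleigh-Ritz eigenvalues of $H(\tau)$ below $\lambda$. Since $N_L=N$ for large $L$,
\begin{equation}
N(\lambda,\tau)-N_0(\lambda,\tau)=\iota_0(T_L)\qquad\mbox{for all large }L. \label{BS}
\end{equation}

\subsection{Averages over the quasimomentum}

Let $F$ be an operator with finitely many columns $f_\nu$, let $\|F\|_2$ be its Hilbert-Schmidt norm, and put
\[
\Theta(\tau)={\rm diag}\left[\cot\pi(\tau-\kappa_\nu)\right],\qquad A(\tau)=F\Theta(\tau)F^\dagger .
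\]
We prove two formulas. First, for $\epsilon>0$,
\begin{equation}
\int_0^1n(\epsilon;A(\tau))\,\dd\tau\leq\frac{2\|F\|_2^2}{\pi\epsilon}. \label{Boole}
\end{equation}
Second, if $\|F\|^2\leq1/12$, $|t|\leq1/2$ and $r\geq0$, then
\begin{equation}
\int_0^1\iota_t(A(\tau))\,\ee(-r\tau)\,\dd\tau=-\frac1\pi\sum_\nu\ee(-r\kappa_\nu)\langle f_\nu|(J+t)^{-1}|f_\nu\rangle+O\left(\|F\|^2\|F\|_2^2\right). \label{average}
\end{equation}
The first is a matrix version of Boole's classical lemma. The proof uses the logarithm of a dissipative matrix, as in the theory of the spectral shift function~\cite{GM}.

Work on a finite-dimensional subspace as above, and let $B$ be Hermitian and invertible there. In the variable $\zeta=\ee(\tau)$,
\begin{equation}
\cot\pi(\tau-\kappa)=-i\,\frac{1+\zeta\ee(-\kappa)}{1-\zeta\ee(-\kappa)}=-i-2i\sum_{r\geq1}\zeta^r\ee(-r\kappa), \label{cot}
\end{equation}
where the series converges for $|\zeta|<1$. In this disc the imaginary part of (\ref{cot}) is negative. A null vector of $B+A$ would thus be annihilated by $F^\dagger$, and hence by $B$. So $B+A$ is invertible, with spectrum in the closed lower half-plane. With the cut along the positive imaginary axis,
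\[
{\mathcal L}(\zeta)=\Tr\log(B+A)-\Tr\log B=\sum_{r\geq0}{\mathcal L}_r\zeta^r
\]
is analytic in the disc and has a bounded imaginary part. For almost every $\tau$, the boundary value of $\pi^{-1}{\rm Im}\,{\mathcal L}$ is $n_+(B+A)-n_+(B)$. This function of $\tau$ therefore has mean $\pi^{-1}{\rm Im}\,{\mathcal L}_0$ and Fourier coefficients ${\mathcal L}_r/(2\pi i)$ for $r\geq1$.

At $\zeta=0$ we have $A=-iFF^\dagger$. Taking $B=\mp\epsilon$ shows that the mean numbers of eigenvalues above $\epsilon$ and below $-\epsilon$ both equal $\pi^{-1}\Tr\arctan(FF^\dagger/\epsilon)$. This proves (\ref{Boole}).

Now take $B=J+t$ and $|\zeta|\leq1/2$. Then $\|\Theta\|\leq3$, and $Z=\Theta F^\dagger B^{-1}F$ has norm at most $1/2$. Thus
\[
{\mathcal L}=\Tr\log(1+Z)=\Tr Z+O\left(\|F\|^2\|F\|_2^2\right).
\]
The branches agree, as one sees by scaling $F$ continuously to zero. Equation (\ref{cot}) and Cauchy's estimate for the error term give (\ref{average}).

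\subsection{Separation of the forward and backward waves}

In a fast channel, the longitudinal Green function with the Bloch condition is
\begin{equation}
\frac1{2\pi}\sum_{k\in\mathbb Z+\tau}\frac{e^{iks}}{k^2-\kappa^2}
=\frac{e^{i\kappa s}\cot\pi(\tau-\kappa)+e^{-i\kappa s}\cot\pi(-\tau-\kappa)}{4\kappa}-\frac{\sin\kappa|s|}{2\kappa},
\end{equation}
where $s=z-z'$ and $|s|<2\pi$. The last kernel has operator norm at most $\pi/K$. The resolvent is $O(K^{-2})$ on the closed channels, and also on the states of slow channels with $|k|\geq2K$. Hence, in operator norm,
\begin{equation}
T=F_+\Theta(\tau)F_+^\dagger+F_-\Theta(-\tau)F_-^\dagger+T_{\rm slow}+O(1/K). \label{T}
\end{equation}
Here $T_{\rm slow}$ contains the states of slow channels with $|k|<2K$, and $F_\pm$ has the columns
\[
f_\nu^\pm=\frac{Y\chi_\nu e^{\pm i\kappa_\nu z}}{2\sqrt{\kappa_\nu}},\qquad \nu\ \mbox{fast}.
\]
The orthogonality of the $\chi_\nu$ and Eq.~(\ref{fast}) give
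\begin{equation}
\|F_\pm\|^2=O(1/K),\qquad \|F_\pm\|_2^2=O(R),\qquad \langle f^\pm_\nu|J|f^\pm_\nu\rangle=\frac{v_\nu}{4\kappa_\nu}. \label{norms}
\end{equation}
Fix $0<\epsilon\leq1/2$.

{\it Slow channels.} Put $\delta_\nu=\lambda-E_\nu$. The operator $T_{\rm slow}$ is a sum of rank-one terms with norms $w_\nu/(2\pi|k^2-\delta_\nu|)$. We estimate the terms of norm above one by their rank, and the others by their trace norm. This gives
\[
\int_0^1n(\epsilon;T_{\rm slow})\,\dd\tau\leq\frac1\epsilon\sum_{\rm slow}I_\nu,\qquad
I_\nu=\int_{\mathbb R}\min\left(1,\frac{w_\nu}{|k^2-\delta_\nu|}\right)\dd k .
\]
The set where $|k^2-\delta_\nu|<y$ has length $O(\sqrt y)$, so $I_\nu\leq Cw_\nu^{1/2}$. From $\min(1,y)\leq y^{2/3}$ we also get $I_\nu\leq Cw_\nu^{2/3}|\delta_\nu|^{-1/6}$.

Fix $0<\delta\leq1$, and let $m(\delta)$ be the number of channels with $|\delta_\nu|\leq\delta$. We use the first bound for these channels and the second for the rest. The slow channels occupy $O(K^2)$ unit energy intervals, each containing $O(R^2)$ channels. H\"older's inequality and Eq.~(\ref{window}) give
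\[
\sum_{\rm slow}I_\nu\leq C\,m(\delta)^{1/2}+C\delta^{-1/6}K^2R^{2/3}.
\]
The last term is $o(R)$, and always $m(\delta)=O(R^2)$. If $\gamma$ is irrational, the uniform distribution of $n_2\gamma$ modulo $1$ gives $m(\delta)\leq C\delta R^2+o(R^2)$. Since $\delta$ is arbitrary,
\begin{equation}
\int_0^1n(\epsilon;T_{\rm slow})\,\dd\tau=\begin{cases} o(R), & \gamma\ \mbox{irrational},\\ O(R), & \gamma\ \mbox{rational}.\end{cases} \label{slow}
\end{equation}

{\it Fast channels.} The first two terms of Eq.~(\ref{T}) depend on $\tau$ in opposite senses, so Eq.~(\ref{average}) does not apply to their sum. However, they act on almost orthogonal subspaces. Let $\Pi_\pm$ project onto the Fourier modes $e^{imz}$ with integer $m$ and $\pm m>0$. These projections commute with $J$. Put $\tilde F_\pm=\Pi_\pm F_\pm$. By Eq.~(\ref{fast}),
\begin{equation}
\|F_\pm-\tilde F_\pm\|_2^2\leq CR\sum_j\int\sup_{\kappa\geq K}\left\|(1-\Pi_\pm)Y(x,\cdot)|j\rangle e^{\pm i\kappa z}\right\|^2_{L^2(0,2\pi)}\dd x=o(R). \label{leak}
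\end{equation}
To see the last step, split $\kappa$ into its integer and fractional parts. The functions $Y(x,\cdot)|j\rangle e^{i\kappa'z}$ with $|\kappa'|\leq1$ form a compact subset of $L^2$, so their Fourier tails are uniformly small. The integrand thus tends to zero for almost every $x$. It is dominated by the integrable function $\int_0^{2\pi}\|V\|\,\dd z$.

For either sign put $U=F+\tilde F$ and $W=F-\tilde F$. For any $\alpha>0$,
\[
F\Theta F^\dagger-\tilde F\Theta\tilde F^\dagger=\frac14\sum_{\varsigma=\pm1}\varsigma\,(\alpha U+\varsigma W/\alpha)\,\Theta\,(\alpha U+\varsigma W/\alpha)^\dagger .
\]
If $W\neq0$, choose $\alpha^2=\|W\|_2/\|U\|_2$. Then $\|\alpha U\pm W/\alpha\|_2^2\leq4\|U\|_2\|W\|_2=o(R)$. We now use Eq.~(\ref{Boole}) and the inequality $n(\epsilon_1+\epsilon_2;A_1+A_2)\leq n(\epsilon_1;A_1)+n(\epsilon_2;A_2)$. They show that the above difference has, on average, $o(R)$ eigenvalues of modulus greater than any fixed positive number.

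Define
\[
\tilde A(\tau)=\tilde F_+\Theta(\tau)\tilde F_+^\dagger+\tilde F_-\Theta(-\tau)\tilde F_-^\dagger .
\]
By Eq.~(\ref{T}) and the same inequality, for large $\lambda$ and $L$ we have $n(\epsilon;T_L-\tilde A)\leq n_\epsilon(\tau)$. Here $n_\epsilon$ is independent of $L$, and its integral obeys the bounds in (\ref{slow}). Equations (\ref{minmax}) and (\ref{BS}) give
\begin{equation}
\iota_{-\epsilon}(\tilde A)-n_\epsilon\leq N-N_0\leq\iota_\epsilon(\tilde A)+n_\epsilon . \label{sandwich}
\end{equation}

The two parts of $\tilde A$ act on orthogonal $J$-invariant subspaces, so $\iota_t(\tilde A)$ is the sum of their indices. We apply Eq.~(\ref{average}) to each part, changing $\tau$ to $-\tau$ in the second. Using Eqs.~(\ref{norms}) and (\ref{leak}) and $(J+t)^{-1}=J+O(|t|)$, we obtain for $r\geq0$
\begin{equation}
\int_0^1\iota_{\pm\epsilon}(\tilde A)\,\ee(-r\tau)\,\dd\tau=-\frac1{2\pi}\sum_{\rm fast}\frac{v_\nu\cos2\pi r\kappa_\nu}{\kappa_\nu}+O(\epsilon R)+o(R). \label{final}
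\end{equation}
The constant in $O(\epsilon R)$ is independent of $\epsilon$. For $r=0$, this shows that $\iota_\epsilon(\tilde A)-\iota_{-\epsilon}(\tilde A)$ has mean $O(\epsilon R)+o(R)$. For $r\geq1$, the sum is $o(R)$ by Eq.~(\ref{fast}). It follows from (\ref{sandwich}) that
\[
|a_r-a_r^0|\leq C\epsilon R+o(R)+3\int_0^1n_\epsilon\,\dd\tau .
\]
For rational $\gamma$ we keep $\epsilon$ fixed. For irrational $\gamma$ we let $\lambda\to\infty$ and then $\epsilon\to0$. This proves (\ref{stable}).

\section{Atomic matter-wave bandgap structure}

\subsection{Absence of complete gaps at high energies}

By Eq.~(\ref{stable}), the lower bounds (\ref{free}) hold for $a_r$ as well when $\lambda$ is large, with $c$ replaced by $c/2$. Equation (\ref{overlap}) then gives (\ref{main}), with a constant independent of $V$. Only finitely many bands begin below $\lambda_0$, so there are finitely many complete gaps. The theorem is proved.

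\subsection{Effect of an external controlling field}

In the three-level scheme of Ref.~\cite{SZ}, one light field creates the lattice and another controls it. Thus $V=V_1+sV_2$, where $s$ is the control amplitude and $V_1,V_2$ satisfy (\ref{V}). {\it A single $\lambda_0$ serves for the whole of any bounded tuning range $|s|\leq s_0$.}

Indeed, the estimates of Sec.~IV depend on $V$ only through the two quantities in (\ref{V}), except for the $o(R)$ statements in Eqs.~(\ref{fast}) and (\ref{leak}). After division by $R$, the first is Lipschitz in $V\in L^1({\mathcal C})$, uniformly in $\lambda$. The square root of the second is likewise Lipschitz in $Y\in L^2({\mathcal C})$. Both $V$ and $Y$ depend continuously on $s$ in these norms, so the convergence is uniform by compactness. No setting of the controlling light in this range can therefore open a complete gap above $\lambda_0$.

\subsection{Discussions}

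{\it The exponent $1/2$ in the theorem cannot be increased.} Take $M=1$, $V=0$ and $\gamma=\sqrt2$. For an irrational ratio with bounded partial quotients, Hardy and Littlewood~\cite{HL} proved that the number of levels $E_n\leq E$ is $E^2/(2\omega_1\omega_2)+O(\log(2+E))$ for $E\geq0$. Hence
\[
N_0(\lambda,\tau)=\frac1{2\omega_1\omega_2}\sum_{k\in\mathbb Z+\tau}(\lambda-k^2)_+^2+O(R\log R),
\]
and the same holds if eigenvalues equal to $\lambda$ are counted. The $r$th Fourier coefficient of the first term is $G(\lambda)/(\omega_1\omega_2)$. When $R$ is an integer, Eq.~(\ref{G}) gives $G(\lambda)=-3R/(2\pi^4r^4)$. At these energies both counts stay within $O(R\log R)$ of one constant as $\tau$ varies. Thus ${\mathcal N}(\lambda)=O(\lambda^{1/2}\log\lambda)$ for $\lambda=2^2,3^2,\dots$.

{\it The finite number of gaps can be arbitrarily large.} This is the strong-confinement effect of Ref.~\cite{EJK}, and it carries over as follows. Let $H_1$ be the compression of $H$ to the transverse ground mode. On the orthogonal complement,
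\[
H\geq E_*=\tfrac12(\omega_1+\omega_2)+\min\omega_i+\min d_j-\sup\|V\| .
\]
Taking the Schur complement shows that an energy $\lambda<E_*$ is outside the spectrum of $H$ whenever
\begin{equation}
{\rm dist}(\lambda,{\rm spec}\,H_1)>\frac{\sup\|V\|^2}{E_*-\lambda}. \label{criterion}
\end{equation}
For $M=1$ and $V=V_0e^{-|x|^2/w^2}\cos z$ with $V_0\neq0$, the operator $H_1$ is a Mathieu operator, all of whose gaps are open~\cite{RS}. Its amplitude tends to $V_0$ as $\min\omega_i\to\infty$. By Eq.~(\ref{criterion}), any prescribed number of its gaps survives in a sufficiently tight guide. For every fixed guide, however, the single-mode equation has infinitely many gaps and the exact Hamiltonian has finitely many.

\section{Concluding remarks}

We have treated the atomic matter-wave bandgap structure with all transverse modes and all internal levels retained. The results are: (i) a harmonic guide with a bounded, transversely integrable periodic field has finitely many complete gaps, for all periods, trap frequencies and coupling strengths; (ii) every large energy lies in at least $c\lambda^{1/2}$ bands, and the exponent is optimal; (iii) for commensurate frequencies, which include the axially symmetric guide, the bound improves to $c\lambda$; (iv) the energy above which no gap opens can be chosen uniformly over a bounded range of the controlling field. The model neglects spontaneous emission and interatomic interactions, and assumes the same harmonic far field for all internal levels. The proof uses compactness and gives no numerical value of $\lambda_0$. An explicit value, and the extension to fields that do not decay across the guide, remain open.

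\begin{thebibliography}{99}
\bibitem{Wilkens} M. Wilkens, E. Schumacher, and P. Meystre, Phys. Rev. A {\bf 44}, 3130 (1991).
\bibitem{SZ} J. Q. Shen and F. Zhuang, {\it Propagation of atomic matter waves inside an atom wave guide}, arXiv preprint (October 2004).
\bibitem{Damon} F. Damon {\it et al.}, {\it Band gap structures for matter waves}, arXiv:1506.02528.
\bibitem{Lacki} M. \L\k{a}cki, M. Baranov, H. Pichler, and P. Zoller, Phys. Rev. Lett. {\bf 117}, 233001 (2016).
\bibitem{Mateo} A. Mu\~{n}oz Mateo, V. Delgado, and B. A. Malomed, arXiv:1010.5271 and arXiv:1104.0962.
\bibitem{Simon} B. Simon, Ann. Inst. H. Poincar\'e A {\bf 24}, 91 (1976).
\bibitem{Parnovski} L. Parnovski, Ann. Henri Poincar\'e {\bf 9}, 457 (2008).
\bibitem{EJK} P. Exner, A. Joye, and H. Kova\v{r}\'{\i}k, J. Phys. A {\bf 34}, 9733 (2001); arXiv:math-ph/0103036.
\bibitem{Beeken} C. B. E. Beeken, Ph.D. thesis, University of Sussex (2002), as reported in Ref.~\cite{Borisov}.
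\bibitem{Borisov} D. I. Borisov, {\it Bethe-Sommerfeld conjecture for periodic Schr\"odinger operators in strip}, arXiv:1806.09292.
\bibitem{NT} S. A. Nazarov and J. Taskinen, C. R. M\'ecanique {\bf 344}, 190 (2016).
\bibitem{Ammari} H. Ammari, Y. Gao, and J. Qiu, {\it The Maxwell Bethe-Sommerfeld problem I}, arXiv:2611.20188.
\bibitem{DT} B. E. J. Dahlberg and E. Trubowitz, Comment. Math. Helv. {\bf 57}, 130 (1982).
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV} (Academic Press, New York, 1978), Sec.~XIII.16.
\bibitem{PS} L. Parnovski and A. V. Sobolev, Duke Math. J. {\bf 107}, 209 (2001).
\bibitem{Stein} E. M. Stein, {\it Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.~VIII, Sec.~1.2. If a real phase satisfies $|\phi'''|\geq\Lambda$ on $[a,b]$, then $|\int_a^be^{i\phi}f|\leq C\Lambda^{-1/3}(|f(b)|+\int_a^b|f'|)$.
\bibitem{Pushnitski} A. Pushnitski, Ann. Henri Poincar\'e {\bf 10}, 793 (2009).
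\bibitem{GM} F. Gesztesy and K. A. Makarov, J. Anal. Math. {\bf 81}, 139 (2000).
\bibitem{HL} G. H. Hardy and J. E. Littlewood, Proc. London Math. Soc. (2) {\bf 20}, 15 (1922).
\end{thebibliography}

\end{document}
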